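\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\obs}[1]{\medskip\noindent\textbf{Observation #1.}}
\newcommand{\pf}{\smallskip\noindent\emph{Proof:} }

\begin{document}

\begin{center}
{\LARGE Random planar graphs have short sweep-outs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.1in

\begin{abstract}
We prove that the pathwidth and the treedepth of a uniformly random planar graph on $n$ vertices have order exactly $n^{1/4}$, with no logarithmic correction. The upper bound comes from an inequality that bounds the treedepth of every planar map by a metric entropy integral.
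\end{abstract}

\section{Introduction}

A sweep-out of a finite graph $G$ is an ordering of its vertices. Its width is the maximum over $k$ of the number of vertices that are among the first $k$ and have a neighbour that is not. The least width of a sweep-out is the pathwidth $\pw(G)$. The treedepth $\td(G)$ is $0$ for the empty graph, is $1+\min_v\td(G-v)$ for a connected graph, and is the maximum over the components in general. These parameters and the treewidth $\tw(G)$ do not increase under taking minors, and they satisfy ([BGHK])
\begin{equation}\label{chain}
\tw(G)\le \pw(G)<\td(G)\le(\tw(G)+1)(1+\log_2|G|).
\end{equation}
Here $|G|$ is the number of vertices. Loops and multiple edges are ignored.

The treewidth of a planar graph is at most a constant times its diameter. G.~Chapuy, \'E.~Fusy, O.~Gim\'enez and M.~Noy [CFGN] showed that a random connected planar graph on $n$ vertices has diameter $n^{1/4+o(1)}$. So all three parameters are at most $n^{1/4+o(1)}$ (see [N] for a discussion of treewidth).

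Even exact knowledge of the treewidth would not determine the order of the other two, since the logarithm in (\ref{chain}) is needed for binary trees. S.~Frankel and M.~Katz [FK] used such trees to build Riemannian discs of small diameter that are hard to sweep out. A random planar graph branches at all scales, so it might lose the same logarithm. In this note we show that it does not.

\section{Main result}

Let $G_n$ be chosen uniformly among the simple planar graphs with vertex set $\{1,\dots,n\}$.

\begin{theorem}
For every $\delta>0$ there is $\varepsilon>0$ such that, for all large $n$, with probability at least $1-\delta$
$$\varepsilon n^{1/4}\le \pw(G_n)<\td(G_n)\le \varepsilon^{-1}n^{1/4}.$$
The same holds for a uniformly random connected planar graph.
\end{theorem}

In particular, simultaneously for all $k$, the graph $G_n$ has a set of exactly $k$ vertices whose boundary has $O(n^{1/4})$ vertices. We determine only the order of magnitude, not a limit law.

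A map is a connected graph with at least one edge, possibly with loops and multiple edges, embedded in the oriented sphere. It is rooted if an oriented edge is distinguished. The radial graph $Q$ of a map $M$ has a black vertex for each vertex of $M$, a white vertex for each face, and an edge for each corner. Let $d$ be the distance in $Q$, and let $\cov(r)$ be the least number of balls of radius $r$ that cover the vertices of $Q$.

\begin{theorem}
There is a universal constant $C$ such that every map $M$ satisfies
$$\td(M)\le C\log|Q|+C\sum_{1\le 2^j\le \diam Q}2^j\log\big(2\cov(2^j)\big).$$
\end{theorem}

The closest earlier result we know is due to Y.~Liokumovich, A.~Nabutovsky and R.~Rotman [LNR]. They sweep out a Riemannian sphere of diameter $D$ and area $A$ by loops of length $O(D\log(2+A/D^2))$. For $A=n$ and $D=n^{1/4}$ a bound of this form again loses $\log n$. The sum in Theorem 2 is modelled on Dudley's entropy integral [D], and it charges the branching at each scale only at that scale.

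The lower bound in Theorem 1 goes through treewidth and uses the re-rooting argument of J.-F.~Le Gall [LG]. The idea of reaching planar graphs through the 3-connected cores of vertex-weighted maps is taken from [BFSS] and [CFGN].

\begin{proof}[Proof of Theorem 2]
The edges of $M$ and $Q$ together divide the sphere into fewer than $2|Q|$ triangles. Let $\tau$ be a rooted spanning tree of $Q$. Cutting the sphere along $\tau$ gives a triangulated polygon $\Pi$ without interior vertices. Let $\tau^*$ be its dual tree. The bag of a triangle is the set of black vertices on the three paths of $\tau$ from its corners to the root. The following fact is standard (cf.\ [E]).

\obs{1} The bags form a tree decomposition of $M$ indexed by $\tau^*$. In particular, if $Q$ has radius $R$ then $\tw(M)\le 3R+2$.

\pf Every edge of $M$ is a side of a triangle. A bag contains $v$ exactly when its triangle has a corner at $v$ or at a descendant of $v$. These corners form an arc of $\partial\Pi$, and the triangles that touch an arc form a subtree of $\tau^*$. For the last claim take a breadth-first tree.

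\medskip
Let $r=2^j\ge1$, and let $\Gamma$ be a connected subgraph of $M$ of $d$-diameter at most $32r$. We construct a tree $\tau$ adapted to $\Gamma$. Fix a root $o\in\Gamma$ and a cover of $Q$ by $\cov(r)$ balls of radius $r$. In a breadth-first tree from $o$, let $\tau_0$ be the union of the paths from $o$ to the centres of those balls that meet $\Gamma$. These paths have length at most $33r$. Extend $\tau_0$ to a spanning tree $\tau$ by joining each remaining vertex to a neighbour closer to $\tau_0$.

All of $\Gamma$ lies within distance $r$ of $\tau_0$. Hence a path of $\tau$ to the root contains at most $34r+1$ vertices of $\Gamma$, and a bag contains at most $105r$.

Mark the edges of $\tau_0$ whose endpoint nearer to $o$ has depth divisible by $r$. There are at most $33\cov(r)$ of them. Call the components of $\tau$ minus the marked edges \emph{cells}. Two vertices of $\Gamma$ in the same cell are at distance at most $4r$.

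Let $Y\subset\tau^*$ consist of the triangles with a marked side and the branch nodes of the subtree that they span. Then $|Y|\le132\cov(r)$. A component of $\tau^*-Y$ is adjacent to at most two nodes of $Y$. It is therefore a polygon bounded by at most two diagonals and at most two arcs of $\partial\Pi$, and these arcs contain no marked edge. So its corners lie in at most two cells.

For a subtree $\sigma$ of $\tau^*$, let $\Gamma_\sigma$ be the subgraph of $\Gamma$ induced by the vertices that occur only in bags of $\sigma$. If $\sigma$ meets $Y$, choose a node $z\in\sigma$ such that each component $\sigma'$ of $\sigma-z$ contains at most half of $\sigma\cap Y$. Deleting the bag of $z$ from $\Gamma_\sigma$ leaves the graphs $\Gamma_{\sigma'}$ with no edges between them. Thus
$$\td(\Gamma_\sigma)\le105r+\max_{\sigma'}\td(\Gamma_{\sigma'}).$$
Start with $\sigma=\tau^*$. After $O(\log(2\cov(r)))$ rounds, $\sigma$ misses $Y$. Every vertex of $\Gamma_\sigma$ is a corner of a triangle of $\sigma$, so $\Gamma_\sigma$ then lies in two cells. Each of its components has $d$-diameter at most $8r+2\le16r$.

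Let $f(j)$ be the largest treedepth of a connected subgraph of $d$-diameter at most $32\cdot2^j$. We have shown that
$$f(j)\le f(j-1)+C2^j\log\big(2\cov(2^j)\big)\qquad(j\ge1).$$
The same procedure with $r=1$ and $Y=\tau^*$ gives $f(0)\le C\log|Q|$. Summing over $j$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem 1]
We begin with the deterministic fact behind the lower bound.

\obs{2} Any three pairwise intersecting paths in $Q$ contain three vertices, one on each path, at mutual distances at most $2\tw(M)+2$.

\pf Put $k=\tw(M)$. Take an inclusion-minimal chordal supergraph of $M$ whose cliques have at most $k+1$ vertices. By [PS], the ends of each added edge lie in a minimal separator $S$ of $M$ that is a clique of the supergraph.

There are two components of $M-S$ that are each adjacent to all of $S$. So the edges leaving one of them form a minimal edge cut, and their duals form a cycle. Consecutive edges of this cycle share a face, and their ends outside the component run through all of $S$. Hence $S$ is connected by steps of $d$-length $2$, and $\diam S\le2k$. It follows that every clique of the supergraph has $d$-diameter at most $2k$.

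The black vertices within distance $1$ of a path in $Q$ induce a connected subgraph of $M$. The three subgraphs obtained in this way intersect pairwise. By the Helly property of subtrees, applied to a clique tree of the supergraph, some clique meets all three.

\medskip
\noindent\textbf{Random maps.}
Fix $x>0$, to be specified later. Constants may depend on $x$. Choose $p,q>0$ such that
$$2p+2q+2\sqrt{pq}=1,\qquad a/b=x,\qquad\text{where } a=p(1-p-2q),\quad b=q(1-q-2p).$$
This is possible because on the given curve $a/b=(p/q)^{3/2}(\sqrt p+2\sqrt q)/(\sqrt q+2\sqrt p)$, which takes all positive values.

Define a random plane tree $T$ with black and white vertices as follows. The root is black with probability $p/(p+q)$. Each vertex produces its children by independent trials. A black vertex adds a black child with probability $p$, adds a white child with probability $2q$, and otherwise stops. A white vertex adds a white child with probability $q$, adds a black child with probability $2p$, and otherwise stops. The root has label $\ell=0$. A child has the label of its parent if they have the same colour. Otherwise the label changes by an independent uniform sign.

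A labelled tree with $B$ black and $B'$ white vertices has probability $a^Bb^{B'}/(p+q)$. The mean matrix fixes the positive vector $(\sqrt q,\sqrt p)$, so $T$ is a critical two-type Galton--Watson tree with exponential moments. Let $\PP_N$ be its law conditioned on $B=N$. List the vertices in depth-first order as $u_0,\dots,u_{|T|-1}$, put $u_{|T|}=u_0$ and $u(s)=u_{\lfloor s|T|\rfloor}$, and write $|u|$ for the depth of $u$.

We use the following results of G.~Miermont ([M, Theorems 2 and 4, Corollary 1]). They hold for either colour of the root.
\begin{itemize}
\item[(M1)] The height satisfies $\PP(\hgt T\ge h)\le C/h$.
\item[(M2)] Under $\PP_N$ the process $\big(N^{-1/2}|u(s)|,\,N^{-1/4}\ell(u(s))\big)_{0\le s\le1}$ converges in law, for the uniform norm, to $(c_1\mathbf e,c_2Z)$. Here $c_1,c_2>0$, $\mathbf e$ is a Brownian excursion, and $Z$ is the continuous head of the Brownian snake driven by $\mathbf e$.
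\item[(M3)] Under $\PP_N$ the number of vertices of a given colour up to $u(s)$, divided by $|T|$, converges in probability to a positive constant times $s$, uniformly in $s$.
\end{itemize}
The black vertices form a critical aperiodic one-type Galton--Watson forest. Its offspring law and its number of trees have exponential moments ([M]). The Otter--Dwass formula therefore gives $\PP(B=N)\asymp N^{-3/2}$ for either colour of the root.

The Cori--Vauquelin--Schaeffer bijection (see [CFGN, Section 2.2] and [LGM]) identifies our labelled trees having at least one edge with the pairs $(M,o)$, where $M$ is a rooted map and $o$ is a vertex of its radial graph $Q$. The vertices of $T$ are those of $Q-o$, with the same colours. Moreover,
\begin{equation}\label{cvs}
d(o,v)=\ell(v)-\min\ell+1,\qquad d(u,v)\le\ell(u)+\ell(v)-2m+2,
\end{equation}
where $m$ is the least label on any interval of the cyclic contour of $T$ that visits both $u$ and $v$.

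Give a rooted map with $v$ vertices and $e$ edges the weight $w(M)=x^vb^e$. The probability of a pair $(M,o)$ is $w(M)$ times a positive constant that depends only on the colour of $o$. Taking $o$ black, we get for every set $\mathcal M$ of rooted maps with $N+1$ vertices
\begin{equation}\label{weight}
w(\mathcal M)\le\frac C{N+1}\,\PP(B=N,\ M\in\mathcal M)\le C(N+1)^{-5/2}\,\PP_N(M\in\mathcal M).
\end{equation}

\obs{3} For every $\delta>0$ there is $C$ such that, for large $N$, the following hold with $\PP_N$-probability at least $1-\delta$:
\begin{gather}
|Q|\le CN,\qquad\diam Q\le CN^{1/4},\qquad \cov(r)\le C(1+N^{1/4}/r)^{12}\quad(r>0),\label{cover}\\
|\ell(u)-\ell(v)|\le CN^{1/4}\big(d_T(u,v)/\sqrt N\big)^{1/3}\quad(u,v\in T).\label{holder}
\end{gather}
Consequently, by Theorem 2, $N^{-1/4}\td(M)$ is tight under $\PP_N$.

\pf Let $T_u$ be the subtree rooted at $u$, and let $L_h$ be the number of $u$ with $\hgt T_u=h$. We first estimate $\EE_NL_h$.

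For a colour $i$, let $g_i(m)$ be the expected number of vertices $u$ of colour $i$ such that exactly $m$ black vertices lie outside $T_u$. Fix a tree with root of colour $i$ and exactly one black vertex. It occurs as $T_u$ at most $B$ times. By the branching property,
$$g_i(m)\le C(m+1)\PP(B=m+1)\le C(m+1)^{-1/2}.$$
The subtrees counted by $L_h$ are disjoint, so at most one of them has more than $N/2$ black vertices. Using the branching property for the others, we obtain
$$\EE_NL_h\le1+\frac{C\max_{i,\ m\ge N/2}g_i(m)}{\PP(B=N)}\,\PP(\hgt T=h)\le1+CN\,\PP(\hgt T=h).$$
Since $L_h$ is non-increasing in $h$, averaging over $2^{j-1}<h\le2^j$ and using (M1) gives $\EE_NL_{2^j}\le1+CN4^{-j}$.

From now on constants may depend on $\delta$. By (M2) and (M3) we can choose $J$ with $\sqrt N\le2^J\le C\sqrt N$ such that $\hgt T<2^J$ and $|Q|\le CN$, except with probability $\delta/3$.

Let $A_j$ consist of the root and all $u$ such that $2^j$ divides $|u|$ and $\hgt T_u\ge2^j$. Then $A_{j+1}\subset A_j$, and $A_J$ contains only the root. Each non-root vertex of $A_j$ lies on the path from the root to a vertex counted by $L_{2^j}$. So $|A_j|\le1+2^{J-j}L_{2^j}$, and the right side has mean at most $C8^{J-j}$. By Markov's inequality, except with further probability $\delta/3$,
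$$|A_j|\le C16^{J-j}\qquad(0\le j\le J).$$

Let $\pi_j(v)$ be the last vertex of $A_j$ on the path from the root to $v$. Then $d_T(v,\pi_j(v))<2^{j+1}$ and $\pi_{j+1}\circ\pi_j=\pi_{j+1}$. Given the coloured tree, the label increments are independent, centred and bounded by $1$. Hoeffding's inequality and a union bound show that, except with further probability $\delta/3$,
$$|\ell(u)-\ell(\pi_{j+1}(u))|\le C(J-j+1)2^{j/2}\qquad(u\in A_j,\ 0\le j<J).$$
Adding these bounds along $v,\pi_0(v),\dots,\pi_j(v)$ gives
$$R_j:=1+\max_v|\ell(v)-\ell(\pi_j(v))|\le C(J-j+1)2^{j/2}\le CN^{1/4}2^{-(J-j)/3}.$$

Along a path of length at most $2^j$ in $T$, the value of $\pi_j$ changes at most twice. So the labels of its ends differ by at most $6R_j$. Any two labels differ by at most $2R_J$. This proves (\ref{holder}) and, by (\ref{cvs}), the bound on the diameter.

The contour of $T$ splits into at most $2|A_j|$ intervals on which $\pi_j$ is constant. By (\ref{cvs}) each of them has $d$-diameter at most $4R_j$. Hence $\cov(CN^{1/4}2^{-m/3})\le C16^m$ for $0\le m\le J$. For smaller radii use $\cov(r)\le|Q|\le C4^J$. This proves (\ref{cover}).

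\obs{4} For every $\delta>0$ there is $\varepsilon>0$ such that $\PP_N(\tw(M)\le\varepsilon N^{1/4})\le\delta$ for large $N$.

\pf Put $D_N(s,t)=d(u(s),u(t))/(c_2N^{1/4})$, and for $s\le t$ let
$$D^\circ(s,t)=Z_s+Z_t-2\max\Big(\min_{[s,t]}Z,\ \min_{[0,s]\cup[t,1]}Z\Big).$$
While passing from $u_i$ to $u_{i+1}$, the contour stays within tree distance $2+\big||u_i|-|u_{i+1}|\big|$ of $u_i$. By (M2) this is $o(\sqrt N)$ in probability, uniformly in $i$. By (\ref{holder}) the labels vary by $o(N^{1/4})$ on each such stretch.

Now (\ref{cvs}) bounds $D_N$ by a function that converges uniformly in law to $D^\circ$, which is continuous and vanishes on the diagonal. By the triangle inequality $D_N$ is tight. Pass to a subsequence and use Skorokhod's theorem. We may then assume that all the convergences above hold almost surely, that $D_N$ converges uniformly to a continuous pseudometric $D$, and that $N^{-1/4}\tw(M)$ has a limit $\theta$. It suffices to show that $\theta>0$ almost surely. We claim that
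\begin{equation}\label{two}
D\le D^\circ,\qquad D(s,t)=0\ \text{ whenever }\ \mathbf e_s=\mathbf e_t=\min_{[s,t]}\mathbf e .
\end{equation}

The first part is clear. The local minima of $\mathbf e$ are distinct, so for the second part we may assume that $\mathbf e>\mathbf e_s$ on $(s,t)$. For small $\gamma>0$ let $v$ be the ancestor of $u((s+t)/2)$ at depth $\lfloor c_1(\mathbf e_s+\gamma)\sqrt N\rfloor$. Let $u_i$ be its last descendant. The contour visits $v$ on its way from $u_i$ to $u_{i+1}$, so $d(v,u_i)=o(N^{1/4})$. As $N\to\infty$ and then $\gamma\to0$, the times of $v$ and $u_i$ tend to $s$ and $t$. This proves (\ref{two}).

Let $D^*$ be the largest pseudometric satisfying (\ref{two}). The quotient of $[0,1]$ by $D^*$ is the Brownian sphere. We need two facts about it ([LP], [LG]). It is almost surely homeomorphic to $S^2$. If $U,V$ are uniform in $[0,1]$ and independent of each other and of everything else, then $D^*(U,V)$ has the law of $Z_V-\min Z$.

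Under $\PP_N$, given $M$ and the colour of $o$, the vertex $o$ is uniform among the vertices of that colour. Let $o'$ be a uniform vertex of $T$ of the same colour, and let $v$ be a uniform vertex of $Q$. Then $d(o',v)$ and $d(o,v)$ have the same law. By (M3) and (\ref{cvs}) it follows that $D(U,V)$ also has the law of $Z_V-\min Z$. Since $D\le D^*$ and both are continuous, $D=D^*$.

Choose a simple closed curve in the Brownian sphere and divide it into three arcs with no point common to all three. Subdivide the arcs into steps of $D$-diameter less than $\gamma$, and join the corresponding vertices of $Q$ by geodesics. This gives three pairwise intersecting paths in $Q$. If $\theta=0$, Observation 2 yields in the limit three points, one on each arc, at mutual distances at most $2\gamma$. Letting $\gamma\to0$ gives a common point, a contradiction.

\obs{5} $\PP\big(B\le n^{0.91},\ \tw(M)>n^{0.24}\big)=O(n^{-10})$.

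\pf Put $k=n^{0.91}$ and $h=\lceil n^{0.47}\rceil$. By criticality, the expected number of vertices at each depth is bounded. Condition on the presence of a given vertex at depth $h$ and on the colours of its ancestors. Each of the $h$ non-root vertices on the path to it has, independently and with probability at least $ck^{-1/2}$, a next sibling whose subtree contains more than $k$ black vertices. Hence
$$\PP(\hgt T\ge h,\ B\le k)\le C(1-ck^{-1/2})^h\le C\exp(-cn^{0.015}).$$
If $\tw(M)>n^{0.24}$, then by Observation 1 and (\ref{cvs}) some label exceeds $n^{0.24}/7$ in absolute value. By Hoeffding's inequality, this happens at a depth less than $h$ with probability at most $Ch\exp(-cn^{0.01})$.

\medskip
\noindent\textbf{From maps to graphs.}
The largest component of $G_n$ misses a tight number of vertices ([Mc]), and given its vertex set it is a uniform connected planar graph. So we may assume that $G_n$ is uniform among the $\kappa_n$ connected planar graphs on $\{1,\dots,n\}$. We use two results about these graphs.
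\begin{itemize}
\item[(G1)] There are $c,\rho>0$ such that $\kappa_n\rho^n/n!\sim cn^{-7/2}$ ([GN]).
\item[(G2)] There are $\alpha,\beta>0$ such that the numbers $v$ and $e$ of vertices and edges of the largest 3-connected component of $G_n$ make $(v-\alpha n)/n^{2/3}$ and $(e-\beta n)/n^{2/3}$ tight ([GNR, Theorem 6.1]).
\end{itemize}

A network is a connected graph with two poles that becomes a 2-connected planar multigraph when an edge is added between the poles. A decorated network is a simple network with a vertex-rooted connected planar graph attached at each non-pole vertex. By the block and Tutte decompositions (see [CFGN, Section 2.3]), a connected planar graph with a distinguished 3-connected component $H$ arises from $H$ in a unique way. One attaches a vertex-rooted connected planar graph at each vertex and replaces each edge by a decorated network. We call the inserted graphs pieces.

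Give a piece with $k$ labelled vertices, not counting poles, the weight $\rho^k/k!$. We now fix $x$ to be the total weight of the vertex pieces, and we let $y$ be the total weight of the edge pieces. Let $\eta$ and $\zeta$ be the values of $k$ for a vertex piece and an edge piece drawn according to these weights. By (G1),
$$\PP(\eta=k)\sim ck^{-5/2},\qquad\PP(\zeta=k)=O(k^{-5/2}).$$
For the second estimate, and for the finiteness of $y$, note that joining the poles is an at most two-to-one map into edge-rooted connected planar graphs.

By Whitney's theorem a labelled 3-connected planar graph with $e$ edges has $4e$ rooted embeddings. Hence the expected number of 3-connected components of $G_n$ in an isomorphism-closed class $\mathcal H$ equals
\begin{equation}\label{count}
\frac{n!}{\kappa_n\rho^n}\sum_{H\in\mathcal H}\frac{x^vy^e}{4e}\,\PP(\eta_1+\dots+\eta_v+\zeta_1+\dots+\zeta_e=n).
\end{equation}
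Here $H$ runs over rooted maps, $v$ and $e$ are its numbers of vertices and edges, and the $\eta_i$ and $\zeta_i$ are independent copies of $\eta$ and $\zeta$.

Write $W_y(\mathcal H)=\sum_{H\in\mathcal H}x^vy^e$, and write $W_y$ for the sum over all 3-connected maps. Multiplying (\ref{count}) by $\kappa_n\rho^n/n!$ and summing over $n$ shows that $\sum_Hx^vy^e/e<\infty$. So $y$ is at most the radius of convergence $y_c$ of the series $W$.

There is a parallel decomposition of maps ([T], see also [CFGN, Section 2.2]). Let $F(z)$ count rooted maps, with weight $z$ per edge and $x$ per non-root vertex, and with a constant term $1$ for the single vertex. Let $Y(z)$ count plane networks, with weight $zF(z)^2$ per edge and $x$ per non-pole vertex. Thus $Y$ counts plane networks decorated with two corner maps per edge. Decomposing a map at its root block, and a network into series, parallel or 3-connected parts, gives
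\begin{equation}\label{tutte}
F=1+zF^2(1+x+xY),\qquad Y=zF^2+\frac{xY^2}{1+xY}+\frac{Y^2}{1+Y}+\frac{W_Y}{x^2Y}.
\end{equation}

\obs{6} The number $\hat y=Y(b)$ is finite, and $y\le\hat y$.

\pf The probabilities of the pairs $(M,o)$ have a finite sum, so $\sum_M e\,w(M)<\infty$. The critical tree $T$ has infinite mean size, so $\sum_M e^2w(M)=\infty$. Thus $F$ has radius of convergence $b$, and $F'(b)<\infty$. By the first equation in (\ref{tutte}), $Y(b)$ and $Y'(b)$ are finite.

Suppose that $\hat y<y_c$. Then (\ref{tutte}) expresses $zF^2$, then $F$, and then $z$ as analytic functions of $Y$ near $\hat y$. We have $dz/dY=1/Y'(b)\ne0$ there. So $F$ extends analytically across $b$, which contradicts Pringsheim's theorem. Hence $\hat y\ge y_c\ge y$.

\medskip
Fix $K$. Let $\mathcal B$ be the class of 3-connected planar graphs with $|v-\alpha n|\le Kn^{2/3}$ and $|e-\beta n|\le Kn^{2/3}$. Let $\mathcal B_\varepsilon$ consist of those $H\in\mathcal B$ with $\tw(H)\le\varepsilon n^{1/4}$ or $\td(H)\ge\varepsilon^{-1}n^{1/4}$. Let $\mathcal S$ be the class of 3-connected planar graphs with $v\le n^{0.9}+2$ and $\tw(H)>n^{0.24}$.

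\obs{7} We have $W_y(\mathcal B)=O(n^{-11/6})$, $W_y(\mathcal S)=O(n^{-10})$ and
$$\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\ n^{11/6}\,W_y(\mathcal B_\varepsilon)=0 .$$

\pf Given a rooted 3-connected map $H$, form a random map $M_H$. Keep the root edge, and replace the other edges by independent decorated plane networks, drawn according to their weights in $Y(b)$. The root edge lies in only one 3-connected component, so $M_H$ determines $H$ and the networks. By Observation 6, every set $\mathcal M$ of rooted maps therefore satisfies
\begin{equation}\label{inject}
\sum_Hx^vy^e\,\PP(M_H\in\mathcal M)\le\sum_Hx^v\hat y^e\,\PP(M_H\in\mathcal M)\le(\hat y/b)\,w(\mathcal M).
\end{equation}

A decorated plane network together with an edge between its poles is a rooted map. By (\ref{weight}) its number $\xi$ of non-pole vertices satisfies $\PP(\xi>k)=O(k^{-3/2})$. In particular, a sum of $m$ independent copies of $\xi$ is within $O(m^{2/3})$ of its mean in probability. By (\ref{weight}) and Observation 5, this rooted map has treewidth above $n^{0.24}$ with probability at most $\PP(\xi>n^{0.9})+O(n^{-10})=o(1/n)$.

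Consequently there is an interval $I$ of length $O(n^{2/3})$, centred at $(\alpha+\beta\,\EE\xi)n$, with the following property. For large $n$ and every $H\in\mathcal B$, with probability at least $1/2$,
$$|M_H|\in I\qquad\text{and}\qquad\tw(M_H)\le\max(\tw(H),n^{0.24}).$$
Here we used that gluing graphs along an edge does not raise the maximum of their treewidths. Also $\td(M_H)\ge\td(H)$, because $H$ is a minor of $M_H$.

By (\ref{weight}), the maps with $|M|\in I$ have total weight $O(n^{2/3-5/2})=O(n^{-11/6})$. By (\ref{weight}) and Observations 3 and 4, those among them with $\tw(M)\le\varepsilon n^{1/4}$ or $\td(M)\ge\varepsilon^{-1}n^{1/4}$ have weight at most an arbitrarily small multiple of $n^{-11/6}$, once $\varepsilon$ is small and $n$ is large. Now (\ref{inject}) gives the claims about $\mathcal B$ and $\mathcal B_\varepsilon$.

If $H\in\mathcal S$, then $\tw(M_H)>n^{0.24}$, and by Markov's inequality $|M_H|\le n^{0.91}$ with probability at least $1/2$. The claim about $\mathcal S$ follows from (\ref{inject}), (\ref{weight}) and Observation 5.

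\medskip
We can now finish the proof. By (G2), choose $K$ so that $G_n$ has a 3-connected component in $\mathcal B$ with probability at least $1-\delta/3$. The local limit theorem for the $3/2$-stable law gives
$$\sup_m\PP(\eta_1+\dots+\eta_{v-1}=m)=O(v^{-2/3}).$$
We apply (\ref{count}), (G1) and Observation 7 to three events.
\begin{itemize}
\item There is a component in $\mathcal B_\varepsilon$ with probability at most $Cn^{7/2-1-2/3}W_y(\mathcal B_\varepsilon)$. Choose $\varepsilon$ so that this is less than $\delta/3$ for large $n$.
\item There is a component in $\mathcal B$ with a piece of size above $n^{0.9}$ with probability $O(n^{-0.35})$. Indeed, if we also require some summand in (\ref{count}) to exceed $n^{0.9}$, the probability there becomes $O(n\cdot n^{-1.35}\cdot n^{-2/3})$.
\item There is a component in $\mathcal S$ with probability $O(n^{7/2-10})$.
\end{itemize}

So for large $n$, with probability at least $1-\delta$, there is a component $H\in\mathcal B$ and none of these events occurs. Since $H$ is a minor of $G_n$, we have $\pw(G_n)\ge\tw(H)>\varepsilon n^{1/4}$.

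Every other 3-connected component lies in a piece, so it has at most $n^{0.9}+2$ vertices and treewidth at most $n^{0.24}$. Hence each piece has treewidth at most $n^{0.24}$, and by (\ref{chain}) it has treedepth $O(n^{0.24}\log n)$. Each piece is attached along a clique of $H$. We may therefore delete the vertices of $H$ first, as in an optimal elimination of $H$, and then eliminate what remains of the pieces. This gives
$$\td(G_n)\le\td(H)+O(n^{0.24}\log n)\le2\varepsilon^{-1}n^{1/4}.$$
Replacing $\varepsilon$ by $\varepsilon/2$ completes the proof.
\end{proof}

\end{document}
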